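\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\fA}{{\mathbb A}}
\newcommand{\ot}{\otimes}
\newcommand{\otz}{\otimes_{\BZ}}

\begin{document}

\title{On Galois conjugates of formal codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ostrik's theorem that each formal codegree of a
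multi-fusion category generates a Galois invariant ideal. In place of the Drinfeld
center and the theory of modular categories, we compute one trace in two ways.
\end{abstract}

\maketitle

\section{Introduction}

This note contains an elementary proof of the main theorem of \cite{O1}.
We work over an algebraically closed field $k$ of characteristic zero, and write
$\fA\subset\bar\BQ\subset k$ for the algebraic integers and the algebraic numbers in
$k$. Let $\C$ be a multi-fusion category over $k$, with Grothendieck ring $K(\C)$.
Each irreducible representation $E$ of $K(\C)\otz k$ has a {\em formal codegree}
$f_E$. This is a nonzero element of $\fA$, whose definition is recalled in
\S\ref{codeg}.

\begin{definition}[\cite{O1}]
We call $\alpha\in\fA$ a {\em $d$-number} if $g(\alpha)\fA=\alpha\fA$ for all
$g\in\Gal(\bar\BQ/\BQ)$.
\end{definition}

\begin{theorem}[Ostrik, {\cite[Theorem 1.2]{O1}}]\label{main}
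For every multi-fusion category $\C$ and every irreducible representation $E$ of
$K(\C)\otz k$, the number $f_E$ is a $d$-number.
\end{theorem}

We obtain this from a more precise statement, which exhibits $f_E/g(f_E)$ as an
eigenvalue of an integer matrix.

\begin{theorem}\label{object}
Let $\C$ be a multi-fusion category and let $g\in\Gal(\bar\BQ/\BQ)$. There is an
object of $\C$ whose class acts on each irreducible representation $E$ of
$K(\C)\otz k$ by the scalar $f_E/g(f_E)$.
\end{theorem}

\begin{example}
Suppose that the simple objects are $\be$ and $X$, with $X\ot X\simeq\be\oplus X$,
and that $g(\sqrt5)=-\sqrt5$. If $[X]$ acts on $E$ by $t$, then $g(t)=-t^{-1}$ and
$f_E=1+t^2$. So $f_E/g(f_E)=t^2$, and the object in question is $X\ot X$.
\end{example}

The proof in \cite{O1} passes to the Drinfeld center twice and to the sphericalization
once. It relies on the semisimplicity of the center and a formula for the induction
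functor \cite{ENO}, on M\"uger's theorem that the center of a spherical category is
modular \cite{M}, on the Verlinde formula, and on the Galois symmetry of the
$S$-matrix \cite{dBG,CG}. Of these tools we keep only the sphericalization, and only
as a source of a pivotal structure.

Here is the argument. We let $K(\C)$ act on the spaces
$$V_Y=\bigoplus_Z\Hom(Z,Z\ot Y),\qquad W_X=\bigoplus_Z\Hom(X\ot Z,Z),$$
where $Z$ runs over the simple objects. The trace of $X$ on $V_Y$ and the trace of $Y$
on $W_X$ are given by the same sum. In the pivotal case, substituting for $X$ the
idempotent $e$ formed from the dimensions gives an integral linear formula for $1/f_E$
in terms of $e$. We then apply $g$ to this formula and use that $g(e)$ is still an
idempotent.

\begin{remark}
(i) The closest earlier work is \cite[Theorem 2.13]{O2}, which for spherical $\C$
matches the representations $E$ with the simple summands of the object of the center
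induced from $\be$. Schopieray \cite[\S2]{Sc} computes the rows of the $S$-matrix at
the summands matched with Galois conjugates of the dimension character. The spherical
case of Theorem \ref{object} can be read off from these results, which depend on the
modularity of the center. So the contribution of this note is the proof rather than
the statement.

(ii) The ingredients have known sources. The space $V_Y$ is a categorical trace in the
sense of Ganter and Kapranov \cite{GK}, and actions of $K(\C)$ of this kind are
familiar from tube algebras and class functions, see \cite{M,Sh}. Lemma \ref{key} is a
semisimple instance of the secondary trace formula of Ben-Zvi and Nadler \cite{BN},
see also \cite{CP}. Lemma \ref{slide} is the handle slide of Turaev--Viro theory, see
e.g.\ \cite{K}. Both lemmas are proved directly below. The idea of combining a
symmetry with the Galois action on characters goes back to \cite{dBG,CG}, and the
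passage from fusion to pivotal categories is taken from \cite[\S3.2]{O1}.
\end{remark}

\section{Preliminaries}

\subsection{Multi-fusion categories}
A {\em multi-fusion category} is a semisimple rigid $k$-linear monoidal category with
finite dimensional $\Hom$ spaces and finitely many isomorphism classes of simple
objects. It is a {\em fusion category} if the unit object $\be$ is simple. We assume,
as we may, that $\C$ is strict, and we abbreviate $X\ot Y$ to $XY$ for objects. Let
$\O=\O(\C)$ be a set of representatives of the simple objects, containing $\be$ in the
fusion case. The classes $[X]$, $X\in\O$, are a basis of $K(\C)$, and duality induces
an anti-involution $x\mapsto x^*$ of this ring.

For $U\in\O$ and $M\in\C$, composition is a perfect pairing
$\Hom(M,U)\times\Hom(U,M)\to\End(U)=k$. In a sum $\sum_{a:U\to M}$ the morphism $a$
runs over a basis of $\Hom(U,M)$, and $\bar a:M\to U$ denotes the corresponding
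element of the dual basis. If the summand is bilinear in $(a,\bar a)$, the sum is
independent of the basis. By semisimplicity,
\begin{equation}\label{resolve}
\sum_{U\in\O}\ \sum_{a:U\to M}a\,\bar a=\id_M.
\end{equation}

\subsection{Formal codegrees}\label{codeg}
The algebra $K(\C)\otz k$ is semisimple \cite[1.2(a)]{L}. Let $\Irr(\C)$ be the set of
its irreducible representations up to isomorphism. For $E\in\Irr(\C)$ let $\chi_E$ be
the character of $E$ and $e_E$ its central idempotent. Put
$$\alpha_E=\sum_{X\in\O}\chi_E([X])\,[X^*].$$

Let $\tau$ be the linear form with $\tau([M])=\dim_k\Hom(\be,M)$. For $X,Y\in\O$ we
have $\tau([X^*][Y])=\delta_{X,Y}$. Hence the form $\tau(xy)$ is symmetric and
nondegenerate, so $\tau=\sum_Ec_E\chi_E$ with all $c_E\neq0$. Moreover
$\tau(\alpha_Ex)=\chi_E(x)=\tau(c_E^{-1}e_Ex)$ for all $x$, so $\alpha_E=c_E^{-1}e_E$.
By definition, the {\em formal codegree} $f_E$ is the scalar by which $\alpha_E$ acts
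on $E$. Thus $f_E=c_E^{-1}\ne0$ and
\begin{equation}\label{tau}
\alpha_E=f_Ee_E,\qquad \tau=\sum_{E\in\Irr(\C)}\frac{\chi_E}{f_E}.
\end{equation}
The characters are linearly independent, so the second formula determines the $f_E$.

Every $E$ occurs in the regular representation, where $K(\C)$ acts by integer
matrices. Therefore $\chi_E([X])\in\fA$. So $\alpha_E$ acts in the regular
representation by a matrix over $\fA$, and its eigenvalue $f_E$ lies in $\fA$.

For $g\in\Gal(\bar\BQ/\BQ)$ we set
\begin{equation}\label{ug}
u_g(\C)=\sum_{E\in\Irr(\C)}\frac{\alpha_E}{g(f_E)}
=\sum_{Y\in\O}\Bigl(\sum_{E\in\Irr(\C)}\frac{\chi_E([Y])}{g(f_E)}\Bigr)[Y^*].
\end{equation}
By \eqref{tau}, this is the unique element of $K(\C)\otz k$ acting on each $E$ by
$f_E/g(f_E)$. So Theorem \ref{object} says that $u_g(\C)$ is the class of an object.

\subsection{Pivotal categories}\label{piv}
A {\em pivotal structure} on a fusion category is a tensor isomorphism
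$j_T:T\to T^{**}$. Let $\eta_T:\be\to TT^*$ be the coevaluation and let
$\varepsilon_T=\mathrm{ev}_{T^*}(j_T\ot\id_{T^*}):TT^*\to\be$. For $h\in\End(T)$ one
puts $\tr(h)=\varepsilon_T(h\ot\id_{T^*})\eta_T\in k$, and $\dim(T)=\tr(\id_T)$. We
need the following basic properties, see \cite[\S\S4.7, 4.8]{EGNO}.

(a) $\tr(hh')=\tr(h'h)$ for $h:M\to N$ and $h':N\to M$.

(b) Any $h\in\End(UT)$ has the same trace as
$(\id_U\ot\varepsilon_T)(h\ot\id_{T^*})(\id_U\ot\eta_T)\in\End(U)$.

(c) $\dim$ is a ring homomorphism $K(\C)\to k$, and $\dim(X)\ne0$ for simple $X$.

We also use the standard construction known as pivotalization or sphericalization,
see \cite[Remark 3.1 and Proposition 5.14]{ENO}:

(d) For any fusion category $\C$ there are a pivotal fusion category $\tilde\C$ and a
tensor functor $\tilde\C\to\C$ which takes simple objects to simple objects and
induces a two-to-one surjection $\O(\tilde\C)\to\O(\C)$.

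The simple objects of $\tilde\C$ are the simple objects $X$ of $\C$ equipped with one
of the two square roots $X\to X^{**}$ of a fixed tensor isomorphism $X\to X^{****}$.
The existence of the latter has a direct proof by string diagrams \cite{HH,B}, so (d)
does not depend on the Drinfeld center.

\section{Proofs}

\subsection{Key Lemma}
Let $\C$ be a fusion category. For $X,Y\in\O$ consider the finite dimensional spaces
$$V_Y=\bigoplus_{Z\in\O}\Hom(Z,ZY),\qquad W_X=\bigoplus_{Z\in\O}\Hom(XZ,Z).$$
For $M\in\C$, $\varphi:Z\to ZY$ and $\psi:XZ\to Z$ define
\begin{align}
M\cdot\varphi&=\sum_{U\in\O}\ \sum_{a:U\to MZ}
(\bar a\ot\id_Y)(\id_M\ot\varphi)\,a\ \in V_Y,\label{left}\\
\psi\cdot M&=\sum_{U\in\O}\ \sum_{b:U\to ZM}
\bar b\,(\psi\ot\id_M)(\id_X\ot b)\ \in W_X.\label{right}
\end{align}

\begin{lemma}\label{key}
These formulas make $V_Y$ a left $K(\C)$-module and $W_X$ a right $K(\C)$-module.
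The module $V_\be$ is the regular representation, and
$$\Tr([X],V_Y)=\Tr([Y],W_X)\qquad\text{for all }X,Y\in\O.$$
\end{lemma}

\begin{proof}
Since the bases may be chosen freely, both operations depend only on the isomorphism
class of $M$ and are additive in $M$. The object $\be$ acts as the identity.

Fix $U\in\O$. Let $U'$ run over $\O$, let $a'$ run over a basis of $\Hom(U',M'Z)$, and
let $a$ run over a basis of $\Hom(U,MU')$. Then the morphisms $(\id_M\ot a')a$ form a
basis of $\Hom(U,MM'Z)$, with dual basis $\bar a(\id_M\ot\bar a')$. Using this basis
in \eqref{left} gives $(MM')\cdot\varphi=M\cdot(M'\cdot\varphi)$. In the same way, the
morphisms $(b\ot\id_{M'})b'$ with $b:U'\to ZM$ and $b':U\to U'M'$ form a basis of
$\Hom(U,ZMM')$, with dual basis $\bar b'(\bar b\ot\id_{M'})$. Using it in
\eqref{right} gives $\psi\cdot(MM')=(\psi\cdot M)\cdot M'$.

In $V_\be$ we have $M\cdot\id_Z=\sum_U\dim_k\Hom(U,MZ)\,\id_U$, so $\id_Z\mapsto[Z]$
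identifies $V_\be$ with the regular representation.

Finally, $V_Y$ has a basis of morphisms $b:Z\to ZY$, and the $b$-coordinate of
$\varphi:Z\to ZY$ is $\bar b\varphi$. Likewise $W_X$ has a basis of morphisms
$\bar a:XZ\to Z$, and the $\bar a$-coordinate of $\psi:XZ\to Z$ is $\psi a$. Only the
terms with $U=Z$ in \eqref{left} and \eqref{right} contribute to the traces, and both
traces are equal to
\[
\sum_{Z\in\O}\ \sum_{a:Z\to XZ}\ \sum_{b:Z\to ZY}
\bar b\,(\bar a\ot\id_Y)(\id_X\ot b)\,a.\qedhere
\]
\end{proof}

The dual space of $W_X$ is a left module with the same character as $W_X$. Let
$n_E([X])\in\BZ$ be the multiplicity of $E$ in it, and extend $n_E$ to a linear form
on $K(\C)\otz k$. By Lemma \ref{key} and linearity,
\begin{equation}\label{swap}
\Tr(x,V_Y)=\sum_{E\in\Irr(\C)}n_E(x)\,\chi_E([Y])
\qquad\text{for }x\in K(\C)\otz k,\ Y\in\O.
\end{equation}

\subsection{Reduction of Theorem \ref{object} to the pivotal case}
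Let $\C$ be a multi-fusion category and write $\be=\bigoplus_i\be_i$ with $\be_i$
simple. The classes $p_i=[\be_i]$ are orthogonal idempotents with sum $1$, and
$p_iK(\C)p_i$ is the Grothendieck ring of the fusion category $\C_i=\be_i\C\be_i$. Its
irreducible representations are the nonzero spaces $p_iE$, $E\in\Irr(\C)$, each
occurring once, and the character of $p_iE$ is the restriction of $\chi_E$.
Restricting the second formula in \eqref{tau} to $K(\C_i)$, we get $f_{p_iE}=f_E$
whenever $p_iE\neq0$. Hence $\sum_iu_g(\C_i)$ acts on $E=\bigoplus_ip_iE$ by
$f_E/g(f_E)$, so it equals $u_g(\C)$. It is therefore enough to treat fusion
categories.

Let $\C$ be a fusion category, and let $\pi:K(\tilde\C)\otz k\to K(\C)\otz k$ be the
surjection given by \S\ref{piv}(d). Each $E\in\Irr(\C)$ pulls back to some
$\tilde E\in\Irr(\tilde\C)$. Since $\pi$ is two-to-one on the bases and commutes with
duality, $\pi(\alpha_{\tilde E})=2\alpha_E$. Thus $f_{\tilde E}=2f_E$, and
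$\pi(u_g(\tilde\C))$ acts on $E$ by $f_E/g(f_E)$. So $u_g(\C)=\pi(u_g(\tilde\C))$, and
it is enough to treat pivotal fusion categories.

\subsection{Proof of Theorem \ref{object} in the pivotal case}
Let $\C$ be a pivotal fusion category and put $R=\sum_{X\in\O}\dim(X)[X]$.

\begin{lemma}\label{slide}
If $Y\in\O$ and $Y\ne\be$, then $R$ acts on $V_Y$ by zero.
\end{lemma}

\begin{proof}
Let $Z,U\in\O$ and $\varphi:Z\to ZY$. We show that the component of $R\cdot\varphi$ in
$\Hom(U,UY)$ vanishes. Choose $T\in\C$ and an isomorphism $T^*\simeq Z$, and use it to
view $\eta_T$ and $\varepsilon_T$ as morphisms $\eta:\be\to TZ$ and
$\varepsilon:TZ\to\be$. For $X\in\O$ let $c$ run over a basis of $\Hom(X,UT)$, and put
$$a_c=(\bar c\ot\id_Z)(\id_U\ot\eta):U\to XZ,\qquad
a'_c=(\id_U\ot\varepsilon)(c\ot\id_Z):XZ\to U.$$
By adjunction the $a_c$ form a basis of $\Hom(U,XZ)$. By \S\ref{piv}(a),(b),
$$\tr(a'_{c_1}a_{c_2})=\tr(c_1\bar c_2)=\tr(\bar c_2c_1)=\delta_{c_1,c_2}\dim(X).$$
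Since $U$ is simple, it follows that the dual basis is
$\bar a_c=\frac{\dim(U)}{\dim(X)}\,a'_c$. Substituting in \eqref{left}, we find that
the component in question is
$$\dim(U)\sum_{X\in\O}\ \sum_{c:X\to UT}
(\id_U\ot\varepsilon\ot\id_Y)(c\,\bar c\ot\varphi)(\id_U\ot\eta).$$
By \eqref{resolve} this equals $\dim(U)\,\id_U\ot\theta$, where
$\theta=(\varepsilon\ot\id_Y)(\id_T\ot\varphi)\eta$. But $\theta$ lies in
$\Hom(\be,Y)=0$.
\end{proof}

The homomorphism $x\mapsto\dim(x^*)$ defines a one dimensional representation $E_0$,
and $\alpha_{E_0}=R$. By \eqref{tau}, its central idempotent is $e=R/f_{E_0}$. In
particular the coefficients of $e$ lie in $\bar\BQ$. The idempotent $e$ has rank $1$
on the regular representation $V_\be$, and it kills the other $V_Y$ by Lemma
\ref{slide}. Hence $\Tr(e,V_Y)=\tau([Y])$ for all $Y\in\O$. Now \eqref{swap} says that
$\tau=\sum_En_E(e)\chi_E$, and comparison with \eqref{tau} gives
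$$n_E(e)=\frac1{f_E}\qquad\text{for all }E\in\Irr(\C).$$

Let $g$ act on $K(\C)\otz\bar\BQ$ through the coefficients. This is a ring
automorphism, so $g(e)$ is an idempotent. Since $n_E$ takes integer values on $K(\C)$,
we have $n_E(g(e))=g(n_E(e))=1/g(f_E)$. Taking $x=g(e)$ in \eqref{swap} we obtain
$$\sum_{E\in\Irr(\C)}\frac{\chi_E([Y])}{g(f_E)}=\Tr(g(e),V_Y).$$
The right side is the trace of an idempotent, hence a nonnegative integer. By
\eqref{ug}, $u_g(\C)$ is the class of an object.\qed

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{object}, $f_E/g(f_E)$ is an eigenvalue of an element of $K(\C)$ in the
regular representation. So it lies in $\fA$ for every $g\in\Gal(\bar\BQ/\BQ)$. Its
inverse $g(f_E)/f_E=g\bigl(f_E/g^{-1}(f_E)\bigr)$ then lies in $\fA$ as well. Hence
$g(f_E)\fA=f_E\fA$.\qed

\end{document}
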